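\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\Ap{\mathcal{A}_p}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\TT{\mathbb{T}}
\def\bS{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\def\name{\mathrm{SCNL}}
\DeclareMathOperator\Lk{Lk}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\PSU{PSU}
\DeclareMathOperator\Out{Out}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[$p$-group complexes at linear primes]{Wedges of spheres arising from finite groups of Lie type at linear primes}
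\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Subgroup Complexes; Tits Buildings; Groups of Lie Type}
\subjclass[2020]{05E18, 20D30, 20E42, 20G40}

\begin{abstract}
Let $G$ be a finite group with a self-centralising normal subgroup $H$ of Lie type, of Lie rank $n$ over $\FF_q$. Piterman proved that the $p$-group complex of $G$ is homotopy equivalent to a wedge of spheres of dimension at most $n$ when $p$ divides $q$. We obtain the same conclusion for every odd prime $p$ dividing $q-1$, with no restriction on $q$, on the type of $H$, or on the automorphisms induced by $G$. This includes the torsion primes, where the complex need not be Cohen--Macaulay.

For classical $H$ we prove the conclusion at all odd linear primes, except when $p=3$, $H=A_n(8)$ and $G$ induces field automorphisms. In particular, for $H$ of type $A_n$ it holds at every prime $p\geq 5$.
\end{abstract}

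\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. The non-trivial elementary abelian $p$-subgroups of $G$ form the Quillen poset $\Ap(G)$, whose order complex is the $p$-group complex of $G$. In the examples computed by D.~Quillen \cite{Q} this complex is a wedge of spheres up to homotopy. J.~Shareshian \cite{Sh} showed that this fails in general, even for simple groups.

Following K.I.~Piterman \cite{P}, an \emph{$\name_r$-subgroup} of $G$ is a normal subgroup $H$ with $C_G(H)\leq H$ which is a group of Lie type in characteristic $r$. Thus $H\cong O^{r'}(\GG^F)$ for a simple algebraic group $\GG$ and a Steinberg endomorphism $F$. We write $H=A_n(q)$, ${}^2A_n(q)$, and so on, where $q$ is an odd power of $r$ for the Suzuki and Ree groups. By \cite[Theorem 1.1]{P}, if $H$ has Lie rank $n$ and $p=r$, then $\Ap(G)$ is a wedge of spheres of dimension at most $n$.

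In this article we extend that theorem to non-defining primes. An odd prime $p\neq r$ is \emph{linear} for $H$ if one of the following holds:
\begin{itemize}
\item[(L1)] $p$ divides $q-1$;
\item[(L2)] $H$ has untwisted type $A$;
\item[(L3)] $H$ has type $B$, $C$, $D$ or ${}^2D$, and $q$ has odd order modulo $p$;
\item[(L4)] $H$ has type ${}^2A$, and $-q$ has even order modulo $p$.
\end{itemize}
For classical groups this is the notion familiar from modular representation theory. We call a linear prime $p$ \emph{special} in the following cases: $H=A_n(q)$ and $p\mid(n+1,q-1)$; $p=3$ and $H$ has type $D_4$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$; $p=5$ and $H$ has type $E_8$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group with an $\name_r$-subgroup $H$ of Lie rank $n$, and let $p$ be a linear prime for $H$. If $p=3$ and $H=A_n(8)$, assume that $3\nmid|G:H|$. Then $\Ap(G)$ is homotopy equivalent to a wedge of spheres of dimension at most $n$.

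Moreover, if $p$ is not special then $\Ap(G)$ is homotopy Cohen--Macaulay.
\end{theorem}

Here a contractible space is an empty wedge, and the empty space is the $(-1)$-sphere. Combining Theorem \ref{thm:main} with \cite{P} we get:

\begin{corollary}
Let $G$ be a finite group with an $\name_r$-subgroup $H$ of Lie rank $n$ over $\FF_q$. Let $p$ be an odd prime dividing $q(q-1)$, or let $H=A_n(q)$ and $p\geq5$ be any prime. Then $\Ap(G)$ is homotopy equivalent to a wedge of spheres of dimension at most $n$. In particular, its integral homology is torsion-free and its fundamental group is free.
\end{corollary}

Earlier results in non-defining characteristic concern mainly the groups $\GG^F$ and the classical matrix groups. Quillen proved that $\Ap(\GL_n(q))$ is Cohen--Macaulay if $p\mid q-1$ \cite[Theorem 12.4]{Q}. K.M.~Das obtained the analogue for symplectic groups, and proved simple connectivity at other primes \cite{D1,D2}. For a class of good primes, D.~Rossi \cite{R} identified the homotopy type of $\Ap(\GG^F)$ with that of a poset of Levi subgroups. When $p\mid q-1$ this poset is Cohen--Macaulay by work of Piterman, Shareshian and V.~Welker \cite{PSW}.

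Our main concerns are the special primes, where the complex is in general not spherical (Example \ref{ex:PGL}), and the outer automorphisms of order $p$. For $p\mid q-1$, we stratify $\Ap(G)$ by the dimension of the fixed subcomplex in the building of $H$, and show that the strata can be attached in an order that makes every attaching map null-homotopic. For the other linear primes we use type-selected subcomplexes of the building. Two ideas are borrowed. The comparison of $\Ap(G)$ with a building through the incidence relation comes from Quillen's treatment of $\GL_n(q)$. The use of field automorphisms to kill the apartments comes from \cite{P}.

The conclusion of Theorem \ref{thm:main} does not hold for all primes: the bound on the dimension fails for $p=2$, and for unitary groups with $p\mid q+1$ (Example \ref{ex:limits}). In the excluded case $A_n(8)$ the Cohen--Macaulay property can fail, and we have not decided whether one always gets a wedge of spheres.

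Sections \ref{sec:complexes}--\ref{sec:buildings} contain the preliminaries on complexes, $p$-subgroup posets and buildings. Section \ref{sec:split} treats the primes dividing $q-1$, and Section \ref{sec:classical} the remaining ones. The homotopy theorems that we quote are stated in Appendix \ref{sec:appendix}.

\section{Preliminaries on simplicial complexes}\label{sec:complexes}

Posets and complexes are finite, and a poset is identified with its order complex. A complex is \emph{$k$-spherical} if it has dimension $k$ and is $(k-1)$-connected. A family of $k$-spheres \emph{generates} such a complex if attaching cells along them makes it $k$-connected. Recall that the join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected.

Let $\A$ be a poset and $Y$ a simplicial complex. Suppose given subcomplexes $Y^a$, $a\in\A$, with $Y^b\subseteq Y^a$ whenever $a\leq b$. For a non-empty simplex $\sigma$ put $\A_\sigma=\{a:\sigma\in Y^a\}$. Let $Y^+$ be obtained from $Y$ by attaching a cone along each $Y^a$, as in the extended complexes of \cite{P}. Let $M_j$ be the colimit of the groups $\widetilde H_j(Y^a,\ZZ)$, and write $[z]_a\in M_j$ for the class of a cycle $z$ of $Y^a$.

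\begin{lemma}\label{lm:relation}
Let $k\geq0$ and assume that every $\A_\sigma$ is $k$-connected. Then $\A$ is $k$-connected in each of the following cases.
\begin{enumerate}
\item Every $Y^a$ is $(k-1)$-connected and $Y^+$ is $k$-connected.
\item $k\geq2$, $\A$ is $(k-1)$-connected, $Y$ and all $Y^a$ are $(k-1)$-spherical, and $M_{k-1}\to\widetilde H_{k-1}(Y)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $R=\{(a,\sigma):\emptyset\neq\sigma\in Y^a\}$ the product order. Under the two projections, the preimage of $\A_{\geq a}$ retracts onto $\{a\}\times Y^a$, and that of $Y_{\geq\sigma}$ retracts onto $\A_\sigma\times\{\sigma\}$. By Theorem \ref{thm:fibre}, $R\to Y$ is a $(k+1)$-equivalence.

(1) Cone off each $\{a\}\times Y^a$ to get $R^+$. Then $R^+\to Y^+$ is again a $(k+1)$-equivalence, so $R^+$ is $k$-connected. The projection $R\to\A$ is a $k$-equivalence and factors through $R^+$. Hence $\A$ is $k$-connected.

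(2) The spectral sequence of $R\to\A$ is concentrated in the rows $0$ and $k-1$, and gives an exact sequence
\[H_k(R)\to H_k(\A)\to M_{k-1}\to H_{k-1}(R).\]
Here $H_k(R)=H_k(Y)=0$ and $H_{k-1}(R)=H_{k-1}(Y)$. Thus $H_k(\A)=0$, and the Hurewicz theorem applies.
\end{proof}

Suppose that $Y$ and all $Y^a$ are $(c-1)$-spherical, with $c\geq1$. Then $Y\to Y^+$ is a $(c-1)$-equivalence. So $Y^+$ is $(c-2)$-connected, and it is $(c-1)$-connected if $Y$ is generated by spheres that are null-homotopic in $Y^+$.

\section{Homotopy types of $p$-subgroup posets}\label{sec:posets}

Elementary abelian subgroups are always $p$-groups, possibly trivial, and $\rk$ denotes their rank. A \emph{family over $E$} is a non-empty set $\X$ of elementary abelian overgroups of $E$ which is closed under taking subgroups containing $E$. It is \emph{CM of rank $k$} if, for every $A\in\X$, we have $\rk A\leq k$ and $\X_{>A}$ is $(k-\rk A-2)$-connected. Its maximal members then have rank $k$. A group $P$ is CM of rank $k$ if the family $\Ap(P)\cup\{1\}$ is. This says that $\Ap(P)$ is homotopy Cohen--Macaulay of dimension $k-1$.

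\begin{lemma}\label{lm:extension}
Let $N$ be a normal subgroup of $P$, and write $\overline P=P/N$.
\begin{enumerate}
\item Let $E\leq P$ be elementary abelian, and let $\overline\X$ be a family over $\overline E$ which is CM of rank $k$. Assume that the preimage $P_B$ of every $B\in\overline\X$ is CM of rank $m+\rk B$. Then the family $\X$ of elementary abelian $A\geq E$ with $\overline A\in\overline\X$ is CM of rank $m+k$.
\item If $N$ is a solvable $p'$-group, the assumption on $P_B$ holds with $m=0$. In this case $P$ is CM of rank $k$ if and only if $\overline P$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $A\in\X$ consider the map $\X_{>A}\to\overline\X_{\geq\overline A}$, whose target is contractible. The join $\Ap(P_B)_{>A}*\overline\X_{>B}$ is $(m+k-\rk A-2)$-connected for every $B\geq\overline A$. Now apply Theorem \ref{thm:fibre}.

(2) The first claim is Theorem \ref{thm:solvable}, and (1) gives one implication. Suppose that $P$ is CM of rank $k$. Every elementary abelian $\overline A$ has an isomorphic lift $A$. By downward induction on $\rk A$ and Theorem \ref{thm:fibre}, the map $\Ap(P)_{>A}\to\Ap(\overline P)_{>\overline A}$ is a $(k-\rk A-1)$-equivalence, so its target has the required connectivity.
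\end{proof}

A \emph{hyperplane} of an elementary abelian group is a subgroup of index $p$. In the next criterion we attach pieces in order of decreasing dimension, as is customary for non-pure shellings.

\begin{proposition}\label{prop:wedge}
Let $d:\Ap(G)\cup\{1\}\to\ZZ_{\geq0}$ be order-reversing, with $d(1)>0$. Put $\T(E)=\{A\geq E:d(A)=d(E)\}$, and let $\mu(E)$ be the largest rank in $\T(E)$. Assume the following.
\begin{itemize}
\item[(a)] If $E<A$ and $d(E)>d(A)$, then $A$ has a hyperplane $B\geq E$ with $d(B)>d(A)$ and $\mu(B)\geq\rk A$.
\item[(b)] If $d(E)>0$ then $\T(E)$ is CM of rank $\mu(E)$.
\item[(c)] If $d(E)=0$ then $\mu(E)\leq\rk E+2$.
\end{itemize}
Then $\Ap(G)$ has dimension $\mu(1)-1$ and is homotopy equivalent to a wedge of spheres.
\end{proposition}

\begin{proof}
If $A\geq E$ and $d(A)<d(E)$, then (a) gives $A'\geq E$ with $d(A')>d(A)$ and $\rk A'\geq\rk A$. Iterating, we see that $\mu(E)$ is the largest rank of any elementary abelian overgroup of $E$. This gives the dimension, and shows that $\mu$ is order-reversing.

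Add the elements of $\Ap(G)$ in decreasing lexicographic order of the triples $(\mu(E),d(E),\rk E)$. Elements with the same triple are incomparable and are added simultaneously. By (b), the process begins with $\T(1)\setminus\{1\}$, which is $(\mu(1)-1)$-spherical. Let $E$ be a later element and put $k=\mu(E)$. Adding $E$ attaches a cone along $\mathcal L*\mathcal U$, where $\mathcal L$ and $\mathcal U$ consist of the earlier elements below and above $E$.

A subgroup $1\neq B<E$ lies in $\mathcal L$ if and only if $d(B)>d(E)$ or $\mu(B)>k$. In the first case, (a) puts $B$ in a hyperplane with the same property. If only the second holds, then $d(B)=0$ by (b), and $\rk E\leq k<\mu(B)\leq\rk B+2$, so $B$ is itself a hyperplane. Hence $\mathcal L$ is the union of the posets $\Ap(B)$ for a set of hyperplanes $B$ of $E$. This set is non-empty, by (a) applied to $1<E$. If the hyperplanes have non-trivial intersection then $\mathcal L$ is contractible. Otherwise it retracts onto the proper part of their intersection lattice, which is geometric of rank $\rk E$. In both cases $\mathcal L$ is $(\rk E-2)$-spherical.

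Next, $\mathcal U=\{A\in\T(E)_{>E}:\mu(A)=k\}$. This is $(k-\rk E-1)$-spherical by (b) and (c), unless $d(E)=0$ and $\rk E=k-2$, in which case it is a graph. Thus $\mathcal L*\mathcal U$ has dimension at most $k-2$. Its suspension is a wedge of $(k-1)$-spheres, except that $(k-2)$-spheres may also occur for the triple $(k,0,k-2)$.

By (c), that triple is the last one with first entry $k$. So, by induction, the space built before $E$ is a wedge of spheres of dimension at least $k-1$. Lemma \ref{lm:cones} completes the inductive step.
\end{proof}

\section{Some results on buildings}\label{sec:buildings}

We follow \cite{AB}, and buildings need not be thick. For a non-empty set $J$ of types, $\Delta_J$ is the subcomplex of $\Delta$ spanned by the vertices with type in $J$.

\begin{theorem}[Bj\"orner \cite{Bj}]\label{thm:shelling}
Let $c_0$ be a chamber of a finite building $\Delta$. For a facet $\tau$ of $\Delta_J$, let $c_\tau$ be the chamber containing $\tau$ nearest to $c_0$. Ordering the facets by the distance from $c_0$ to $c_\tau$ gives a shelling of $\Delta_J$, and of $\Sigma_J$ for every apartment $\Sigma\ni c_0$. In both, $\tau$ is attached along its whole boundary exactly when, for each $j\in J$, $c_\tau$ is $j$-adjacent to a chamber nearer to $c_0$.
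\end{theorem}

We call such facets \emph{critical}. It follows that $\Delta_J$ is $(|J|-1)$-spherical and is generated by spheres lying in apartments.

Now let $\Delta$ be the building of a simple group $H=O^{r'}(\GG^F)$, with $\GG$ adjoint. Let $\Phi_H$ be the cyclic group of field automorphisms in the sense of \cite{P}, and put $\widehat G=\GG^F\Phi_H$. This group preserves types. A \emph{Levi sphere} is the convex hull of two opposite simplices \cite{Se}, and we allow it to be empty. For a Levi sphere $s$ and a group $H\leq G\leq\widehat G$, let $G_s$ be the pointwise stabiliser of $s$ in $G$. For an $r'$-subgroup $E\leq\widehat G$ put
\[d(E)=\dim\Delta^E+1.\]
An \emph{$E$-apartment} is a Levi sphere of dimension $d(E)-1$ contained in $\Delta^E$. The next lemma belongs to Serre's theory of complete reducibility \cite[Section 2]{Se}.

\begin{lemma}\label{lm:fixed}
Let $t\subseteq\Delta^E$ be a Levi sphere with a facet $\sigma$.
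\begin{enumerate}
\item For $\rho\in\Lk(\sigma)^E$ there is a Levi sphere $t'$ with facet $\sigma\cup\rho$ and $t\subseteq t'\subseteq\Delta^E$. The stabiliser of $\rho$ in $G_t$ is $U\rtimes G_{t'}$, with $U$ an $r$-group.
\item The sphere $t$ lies in an $E$-apartment, and $C_H(E)$ is transitive on the $E$-apartments.
\item $\Lk(\sigma)^E$ is $(d(E)-|\sigma|-1)$-spherical. It is generated by the spheres $\Lk_s(\sigma)$, where $s\supseteq t$ is an $E$-apartment.
\end{enumerate}
\end{lemma}

\begin{proof}
The Levi spheres containing $t$ with facet $\sigma\cup\rho$ correspond to the opposites of $\rho$ in $\Lk(\sigma)$. They are permuted regularly by the unipotent radical $U$ of the stabiliser of $\rho$ in $H_t$. By coprime action, $E$ fixes one of them and $C_U(E)$ is transitive on the fixed ones. This proves (1).

The complex $\Delta^E$ is convex, hence pure. So $t$ lies in an $E$-apartment, and $E$-apartments sharing a facet are $C_H(E)$-conjugate. Let $s,s'$ be $E$-apartments and $\tau$ a facet of $s$. Join the barycentre of $\tau$ to an interior point of a facet of $s'$, and prolong this geodesic inside $s'$ to length $\pi$. This shows that $\tau$ has an opposite in $s'$. Their convex hull shares a facet with both $s$ and $s'$, proving (2).

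For (3), fix a facet $\rho$ of $\Lk(\sigma)^E$ and delete the open simplices opposite to it. What remains contracts along geodesics to the barycentre of $\rho$, as in the proof of the Solomon--Tits theorem. Each deleted simplex spans with $\rho$ one of the stated spheres, which contains no other deleted simplex.
\end{proof}

\section{Algebraic groups and primes dividing $q-1$}\label{sec:split}

In this section $p$ is odd and divides $q-1$, so $q\geq4$. Until Theorem \ref{thm:split} we keep the setting $H\leq G\leq\widehat G$ of Section \ref{sec:buildings}. Thus $d(1)=n$, and we aim to verify the conditions of Proposition \ref{prop:wedge}.

A Levi sphere $s$ determines an $F$-stable Levi subgroup $\LL_s$. Put
\[\Theta_s=\{z\in Z(\LL_s)^F:z^p=1\},\qquad Z_s=\Theta_s\cap G.\]
Since $\GG$ is adjoint, $Z(\LL_s)$ is a torus, and $Z(\LL_s)^F$ is a product of the multiplicative groups of $\dim s+1$ extensions of $\FF_q$. Field automorphisms of $p$-power order fix the $p$-th roots of unity. Hence $\Theta_s$ has rank $\dim s+1$ and is centralised by the $p$-elements of $\widehat G_s$.

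For a Suzuki or Ree group, the number of chambers is congruent to $2$ or $16$ modulo $p$. Every $p$-subgroup $E$ then has $d(E)=n$. For the other groups, let $\bS_s$ be the maximal $\FF_q$-split subtorus of $Z(\LL_s)$, with cocharacter lattice $\Lambda_s$. Then $s$ is the unit sphere of $\Lambda_s\otimes\mathbb R$ and $\Theta_s\cong\Lambda_s/p\Lambda_s$. Both identifications are equivariant for the $p$-elements stabilising $s$.

We use two further standard facts. First, if $\Psi_i$ is the $i$-th cyclotomic polynomial and $i>1$, then the $p$-parts satisfy
\begin{equation}\label{eq:cyc}
\Psi_i(q)_p=\Psi_i(1)_p=\begin{cases}p&\text{if $i$ is a power of $p$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Second, let $E\leq\widehat G$ be elementary abelian with $E\nleq\GG^F$. If $p=3$ and $H={}^3D_4(q)$, then $E$ acts on $\GG$ by algebraic automorphisms. Otherwise $E=E_0\times\gen{F_0}$, where $F_0$ is a Steinberg endomorphism with $F_0^p=F$ and $E_0\leq\GG^{F_0}$ \cite[Proposition 4.9.1]{GLS}. The group $\GG^{F_0}$ has the same type as $\GG^F$, over $\FF_{q_0}$ with $q=q_0^p$ and $p\mid q_0-1$. Its building is $\Delta^{F_0}$, and it gives the same groups $\Theta_s$. We refer to the replacement of $(E,F)$ by $(E_0,F_0)$ as \emph{descent}.

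\begin{lemma}\label{lm:stable}
Let $E\leq A\leq\widehat G$ be elementary abelian, and let $t$ be an $A$-apartment. Then $A$ stabilises an $E$-apartment $s$ with $s^A=t$.
\end{lemma}

\begin{proof}
For Suzuki and Ree groups take $s=t$. Otherwise it suffices to show that the number of $E$-apartments containing $t$ is prime to $p$. By descent we may assume that $E$ acts algebraically. These $E$-apartments then correspond, through $s\mapsto\bS_s$, to the maximal split tori of the reductive group $C_{\LL_t}(E)^\circ$. If $W$ is the Weyl group of this group, their number is a power of $q$ times $f(q)/f(1)$, where $f(x)=\sum_{w\in W^F}x^{\ell(w)}$. The polynomial $f$ is a product of polynomials $\Psi_i$ with $i>1$, so \eqref{eq:cyc} applies.
\end{proof}

A subgroup is \emph{toral} if it lies in a torus. An odd prime $p$ is a \emph{torsion prime} for a connected reductive group $\LL$ if it divides the order of the fundamental group of $[\LL,\LL]$, or $p=3$ and $\LL$ has a factor $F_4$, $E_6$, $E_7$ or $E_8$, or $p=5$ and $\LL$ has a factor $E_8$. We quote two results.
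\begin{itemize}
\item If $p$ is not a torsion prime for $\LL$, then every elementary abelian subgroup of $\LL$ is toral and has connected centraliser \cite[Theorem 2.28]{St}.
\item In the adjoint groups $F_4,E_6,E_7,E_8$, non-toral elementary abelian $3$-subgroups have rank at most $3,4,4,5$ respectively. In $E_8$, non-toral elementary abelian $5$-subgroups have rank $3$. See \cite{Gr}, \cite[Section 8]{AGMV}, and \cite{ADL} for positive characteristic.
\end{itemize}

\begin{lemma}\label{lm:index}
Let $E\leq A\leq\widehat G$ be elementary abelian with $d(E)=d(A)=d$. Let $s$ be an $A$-apartment, and assume $A\cap\Theta_s\leq E$.
\begin{enumerate}
\item $|A:E|\leq p$ if $d>0$, and $|A:E|\leq p^2$ if $d=0$.
\item If $d<n$, then $p$ is special, $H\neq D_4(q)$ and $\Theta_s\leq H$. If moreover $H$ has type $E_6$, or type $A_n$ with $n\geq3$, then $d\leq n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
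Multiplying both groups by $\Theta_s$, we may assume $\Theta_s\leq E$. Put $\LL=\LL_s$ and $A_0=A\cap\GG^F$, so $|A:A_0|\leq p$. If $d=n$ then $\LL$ is a torus and $A_0=\Theta_s$, and we are done. Assume $d<n$.

Let $H={}^3D_4(q)$. Modulo $p$, there are $12$ chambers and each vertex lies in $2$ of them. As $A$ fixes no chamber, $p=3$ and $d=0$. The $3$-rank of $H$ is $2$ \cite[Theorem 4.10.3]{GLS} and $E\neq1$, so $|A:E|\leq9$.

For the other groups we may assume $E\leq\GG^F$, by descent. Then either $A=A_0$ or $A=A_0\times\gen{F_0}$. Let $B$ be $E$ or $A_0$, and note that $s$ is a $B$-apartment.

\smallskip\noindent\textbf{Case 1:} $H=A_n(q)$. The sphere $s$ corresponds to a decomposition $\FF_q^{n+1}=V_0\oplus\dots\oplus V_d$ into subspaces which are irreducible under the preimage of $B$. Commutators of lifts define an alternating form on $B$. Let $R$ be its radical, with $|B:R|=p^{2i}$. Taking $p$-th powers of lifts defines a homomorphism $\pi:R\to\FF_q^\times/(\FF_q^\times)^p$.

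An element of $B$ is scalar on a given summand if and only if it lies in $\ker\pi$. So $\ker\pi=\Theta_s$, and $|R:\Theta_s|=p^\delta$ with $\delta\leq1$. Each summand is an irreducible module for a twisted group algebra of $B/\Theta_s$. This algebra is semisimple and its centre is a field of degree $p^\delta$ over $\FF_q$. Hence every summand has dimension $p^j$, where
\[j=i+\delta=\lceil\rk(B/\Theta_s)/2\rceil.\]
Since $j$ is the same for $E$ and $A_0$, we get $|A_0:E|\leq p$. If $A\neq A_0$ then $B\leq\PGL_{n+1}(q_0)$. Elements of $\FF_{q_0}$ are $p$-th powers in $\FF_q$, so $\delta=0$ for both groups and $E=A_0$. This proves (1). Finally $n+1=p^j(d+1)$ with $j\geq1$, and the elements of $\Theta_s$ have lifts of determinant $1$. This gives (2).

\smallskip\noindent\textbf{Case 2:} all other types. Since $\bS_s$ is a maximal split torus of the quasi-split group $C_\GG(B)^\circ$, its centraliser $\TT=C_\LL(B)^\circ$ there is a maximal torus of that group.

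Suppose that $B$ is toral. Then $\TT$ is a maximal torus of $\GG$ containing $B$. The map $F$ acts on its cocharacters as $q\theta$, with $\theta^2$ in the Weyl group of $\LL$. On $\TT/Z(\LL)$, whose dimension is the semisimple rank $l$ of $\LL$, the map $\theta$ has no eigenvalue $1$. The non-trivial group $B/\Theta_s$ embeds in $(\TT/Z(\LL))^F$. By \eqref{eq:cyc}, $p$ divides the order of $\theta$ and
\begin{equation}\label{eq:toral}
\rk(B/\Theta_s)\leq l/(p-1).
\end{equation}
If $A\neq A_0$, then $F_0$ acts as $q_0\theta_0$ with $\theta_0^p=\theta$. No eigenvalue of $\theta_0$ on $\TT/Z(\LL)$ is a $p$-th root of unity, so in the same way
\begin{equation}\label{eq:toralfield}
\rk(B/\Theta_s)\leq l/(p(p-1)).
\end{equation}
Also $\theta^2\neq1$ centralises $B$, as $q\equiv1\pmod p$. Thus $C_\LL(B)$ is disconnected.

Whether or not $B$ is toral, it follows that $p$ is a torsion prime for $\LL$. Unless $p=3$ and $H=E_6(q)$, we have $p\nmid|\GG^F:H|$. Then $B$ lifts isomorphically to the $F$-fixed points of the simply connected cover, and the same argument there shows that $\LL$ has one of the listed exceptional factors.

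By Lemma \ref{lm:stable}, $E$ stabilises an apartment of $\Delta$ on which its fixed sphere is $s$. So the Weyl group of $\LL$ has a $p$-subgroup without non-zero fixed vectors on the span of the roots, when $H$ is untwisted. For $p=3$ this rules out factors $A_1$, $A_3,\dots,A_7$, $D_j$ and $E_7$. A Levi subgroup of type $A_2$ in $E_6$ has derived group $\SL_3$, so it is ruled out too. The following possibilities remain.
\[\begin{array}{c|ccccccc}
\GG&F_4&E_6&E_6&E_7&E_8&E_8&E_8\\
p&3&3&3&3&3&3&5\\\hline
\LL&F_4&2A_2&E_6&E_6&E_6&E_8&E_8\\
d&0&2&0&1&2&0&0\\
a&3&2&4&3&3&5&3\\
b&1&1&2&2&2&3&1
\end{array}\]
The last two rows define numbers $a$ and $b$. In the case $2A_2$ we have $H=E_6(q)$, and $Z(\LL)$ is a maximal torus of a subgroup $\SL_3$, so $\Theta_s\leq\SL_3(q)\leq H$. Now (2) follows.

We have $\rk(A_0/\Theta_s)\leq a$, by \eqref{eq:toral} if $A_0$ is toral and by the quoted bounds otherwise. Put $u=\rk(E/\Theta_s)\geq1$. We claim that $u\geq b$, and that $E$ is toral if $u=b$. This is clear for $b=1$. Elements of order $3$ in the adjoint groups $E_6$ and $E_8$ have Brauer trace at least $-3$ and $-4$ on the Lie algebra, as their centralisers have dimension at least $24$ and $80$ \cite[Table 4.7.3A]{GLS}. Averaging over $E/\Theta_s$ gives
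\[\dim\big(C_\LL(E)/Z(\LL)\big)\geq\frac{81}{3^u}-3\quad\text{and}\quad\dim C_\LL(E)\geq\frac{252}{3^u}-4\]
for $\LL$ of type $E_6$ and $E_8$ respectively. Since $C_\LL(E)^\circ$ is a torus, $u\geq b$. If $u=b$ in type $E_6$, this torus is maximal, so $E$ is toral. If $u=b$ in type $E_8$, it has dimension at least $6$. Then $E$ lies in a Levi subgroup of $E_8$ of semisimple rank at most $2$, which has no torsion primes. The claim follows.

If $A\neq A_0$, then $u=b$ would contradict \eqref{eq:toralfield}, so $u>b$. In all cases $|A:E|\leq p^{a-b}$, which is (1).
\end{proof}

\begin{proposition}\label{prop:strata}
If $E\leq G$ is elementary abelian and $d(E)>0$, then $\T(E)$ is CM of rank $\mu(E)$.
\end{proposition}

\begin{proof}
For a Levi sphere $t\subseteq\Delta^E$ put $\T_t(E)=\{A\in\T(E):A\leq G_t\}$. Let $s$ be an $E$-apartment. The maximal members of $\T_s(E)$ contain $EZ_s$, with index at most $p$ by Lemma \ref{lm:index}. So they all have the same rank. By Lemma \ref{lm:fixed}(2) this rank does not depend on $s$, and every member of $\T_t(E)$ lies in $\T_s(E)$ for some $s\supseteq t$. Therefore all maximal members of every $\T_t(E)$ have rank $\mu(E)$, and
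\begin{equation}\label{eq:mu}
\mu(E)\leq\rk(EZ_s)+1.
\end{equation}

Let $\sigma$ be a facet of $t$. We prove that $\T_t(E)$ is CM of rank $\mu(E)$ by induction on $c=d(E)-|\sigma|$; the proposition is the case $t=\emptyset$. We have $\T_t(E)_{>A}=\T_t(A)_{>A}$, and the pair $(t,A)$ has the same values of $c$ and $\mu$. So it suffices to show that $\A=\T_t(E)_{>E}$ is $(k-2)$-connected, where $k=\mu(E)-\rk E$. This is clear if $k\leq1$. If $Z_t\nleq E$, the homotopy $A\leq AZ_t\geq EZ_t$ contracts $\A$. So assume $k\geq2$ and $Z_t\leq E$. Then \eqref{eq:mu} gives $k\leq\rk(\Theta_s/\Theta_t)+1=c+1$.

We apply Lemma \ref{lm:relation}(1) to $Y=\Lk(\sigma)^E$ and $Y^A=\Lk(\sigma)^A$, which are $(c-1)$-spherical by Lemma \ref{lm:fixed}(3). Since $k>0$, every $E$-apartment containing $t$ is fixed pointwise by a member of $\A$. Hence $Y^+$ is $(c-1)$-connected.

Let $\rho\in Y$ be non-empty, with stabiliser $U\rtimes G_{t'}$ as in Lemma \ref{lm:fixed}(1). Each $p$-subgroup of this group is conjugate to its image in $G_{t'}$, so both have the same value of $d$. Thus $\A_\rho\cup\{E\}$ is the family over $E$ lying above $\T_{t'}(E)$. By induction and Lemma \ref{lm:extension}, $\A_\rho$ is $(k-2)$-connected. Hence so is $\A$.
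\end{proof}

\begin{proposition}\label{prop:hyperplane}
Condition (a) of Proposition \ref{prop:wedge} holds, unless $p=3$, $H=A_2(q)$ and $\Theta_s\nleq G$ for the apartments $s$ of $\Delta$.
\end{proposition}

\begin{proof}
Let $E<A$ with $d(E)>d(A)$. By Lemma \ref{lm:stable}, $A/E$ acts linearly on an $E$-apartment, with fixed sphere of dimension $d(A)-1$. The kernel of a non-trivial real irreducible constituent is a hyperplane $B\geq E$ with $d(B)>d(A)$.

By the same lemma, $A$ stabilises a $B$-apartment $s$, on which any $x\in A\setminus B$ acts non-trivially. It is enough to show that $x$ does not centralise $Z_s$. Indeed, then $Z_s\nleq B$, and $BZ_s\in\T(B)$ has rank at least $\rk A$.

By Minkowski's lemma, $x$ acts non-trivially on $\Lambda_s/p\Lambda_s\cong\Theta_s$. So we may assume $\Theta_s\nleq G$. Then $H$ has type $A_n$ or $E_6$, $|\Theta_s:Z_s|=p$, and $d(B)=n$ by Lemma \ref{lm:index}(2). The quotient $\Lambda_s/\Lambda_s^x$ is a projective $\ZZ[\zeta_p]$-module of some rank $v$, with $v(p-1)\geq n-d(A)$. On its reduction modulo $p$, the map $x-1$ has rank $v(p-2)$. If $x$ centralises $Z_s$ this rank is at most $1$. Then $p=3$, $v=1$ and $d(A)\geq n-2$, so $H=A_2(q)$ by Lemma \ref{lm:index}(2).
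\end{proof}

\begin{theorem}\label{thm:split}
Theorem \ref{thm:main} holds when $p$ divides $q-1$.
\end{theorem}

\begin{proof}
If $p$ divides $|Z(H)|$, then $p$ is special and $\Ap(G)$ is contractible. So let $Z(H)$ be a $p'$-group, and put $\overline G=G/Z(H)$.

Suppose first that all $p$-elements of $\overline G$ lie in $\widehat G$. We may then assume $\overline G\leq\widehat G$. In the case excluded by Proposition \ref{prop:hyperplane}, we have $Z(H)=1$ and $9\nmid q-1$, so $q$ is not a cube and $3\nmid|G:H|$. Then $\A_3(G)=\A_3(\PSL_3(q))$ is a graph. It is connected if $q\neq4$, by Theorem \ref{thm:embedded}. For $q=4$ the Sylow $3$-subgroups intersect trivially, so the components are contractible.

In the remaining cases, $\overline G$ satisfies (a), (b) and (c) by Propositions \ref{prop:hyperplane} and \ref{prop:strata} and Lemma \ref{lm:index}. Put $d(E)=d(\overline E)$. Conditions (a) and (c) lift to $G$ by Sylow's theorem, and (b) lifts by Lemma \ref{lm:extension}. By Proposition \ref{prop:wedge} and \eqref{eq:mu}, $\Ap(G)$ is a wedge of spheres of dimension at most $n$. If $p$ is not special, or $H=D_4(q)$, then $d$ is constant by Lemma \ref{lm:index}(2), and $G$ is CM.

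There remains the case where $p=3$, $H=D_4(q)$ and $G$ induces triality. Let $G_{df}$ be the preimage of $\overline G\cap\widehat G$, a normal subgroup of index $3$ or $6$. Put $\epsilon=1$ if $G_{df}\setminus H$ contains an element of order $3$, and $\epsilon=0$ otherwise. By the above, $\A_3(G_{df})$ is $(3+\epsilon)$-spherical. Up to homotopy, $\A_3(G)$ is obtained from it by attaching a cone along $\A_3(C_{G_{df}}(E))$ for each subgroup $E\nleq G_{df}$ of order $3$ \cite[Section 3]{P}.

Now $C_{Z(H)}(E)=1$, and $C_{G_{df}}(E)$ is almost simple with socle $G_2(q)$, $\PSL_3(q)$ or ${}^3D_4(q^{1/3})$ \cite[Table 4.7.3A, Proposition 4.9.1]{GLS}. Its Quillen poset is a wedge of spheres by the cases already treated. As $C_H(E)$ has $3$-rank $2$, this poset has dimension at most $1+\epsilon$. Lemma \ref{lm:cones} finishes the proof.
\end{proof}

\section{Classical groups and field automorphisms}\label{sec:classical}

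Let $V$ be a vector space over a finite field $\KK$ of characteristic $r\neq p$, with $p$ odd. Either $V$ has no form (the \emph{linear case}), or it has a non-degenerate symplectic, quadratic or hermitian form. In the latter cases we assume the condition of (L3) or (L4), where $|\KK|=q^2$ for hermitian forms. This condition says that no non-trivial irreducible $\KK C_p$-module is isomorphic to its dual, or to its conjugate dual in the hermitian case.

Let $e$ be the order of $|\KK|$ modulo $p$, and $\KK_e$ the extension of degree $e$. Put $m=m(V)=\lfloor\nu/e\rfloor$, where $\nu$ is $\dim V$ in the linear case and the Witt index otherwise. In the linear and hermitian cases, let $S(V)$ be the group of isometries whose determinant is a $p$-element. In the other cases let it be the full isometry group.

A \emph{Galois automorphism} $\phi$ of $V$ is a generator of the Galois group acting through a $\KK_0$-structure on $V$ and its form, where $[\KK:\KK_0]=p$. The fixed space $V^\phi$ has the same $e$ and $\nu$ as $V$.

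\begin{theorem}\label{thm:classical}
Let $\Gamma=S(V)$ and $\epsilon=0$, or let $\Gamma=S(V)\gen\phi$ and $\epsilon=1$. In the second case assume $(p,|\KK|)\neq(3,8)$. Then $\Gamma$ is CM of rank $m+\epsilon$.
\end{theorem}

The case $\epsilon=0$ is needed for the induction. Most of the work concerns $\epsilon=1$.

\begin{lemma}\label{lm:product}
Let $P_0$ have normal subgroups $S(V_1),\dots,S(V_j)$ whose product $N$ is direct, with $P_0/N$ a solvable $p'$-group. Let $P=P_0$ and $\epsilon=0$, or let $P=P_0\rtimes\gen\phi$ and $\epsilon=1$, where $\phi$ has order $p$ and acts on each $S(V_i)$ by a Galois automorphism of $V_i$. If the conclusions of Theorem \ref{thm:classical} hold for the $V_i$, then $P$ is CM of rank $\sum m(V_i)+\epsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:extension}(1), a direct factor which is elementary abelian preserves the CM property. Apply the same lemma to the normal subgroup $S(V_1)$ of $N$ or $N\gen\phi$. The preimages that occur are direct products of $S(V_1)$ or $S(V_1)\gen\phi$ with elementary abelian groups. So induction on $j$ gives the claim for $N$ and $N\gen\phi$. Finally $P/N$ is CM of rank $\epsilon$, and the preimages of its subgroups of order $p$ are conjugate to $N\gen\phi$. Apply the lemma once more.
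\end{proof}

Let $Y$ be the complex of flags of non-zero proper subspaces of dimension divisible by $e$, taken totally singular if there is a form. It is a type-selected subcomplex of a building. Its dimension is $c-1$, where $c=m-1$ in the linear case with $e\mid\dim V$, and $c=m$ otherwise.

An elementary abelian subgroup $E\leq S(V)$ gives a decomposition
\begin{equation}\label{eq:decomp}
V=V_0\oplus\bigoplus_{i\geq1}V_i\qquad\text{or}\qquad V=V_0\oplus\bigoplus_{i\geq1}(V_i\oplus V_i^*)
\end{equation}
in the linear case and in the other cases respectively. Here $V_0=C_V(E)$, and the other summands are the non-trivial homogeneous components. They are $\KK_e$-spaces, and are totally singular if there is a form. Thus $m=m(V_0)+\sum_{i\geq1}\dim_{\KK_e}V_i$.

\begin{lemma}\label{lm:YE}
$Y^E$ is $(c-1)$-spherical for every elementary abelian $E\leq\Gamma$.
\end{lemma}

\begin{proof}
An element of $E\setminus S(V)$ is a Galois automorphism, and we may pass to its fixed space. So assume $E\leq S(V)$. Adjoin $0$ to the vertices of $Y^E$, and also $V$ if $c=m-1$. The resulting poset is a product. One factor is the analogous poset of $V_0$, to which Theorem \ref{thm:shelling} applies. For $i\geq1$, the factor is the lattice of $\KK_e$-subspaces of $V_i$ in the linear case. Otherwise it is the poset of intervals of this lattice under reverse inclusion. Without its least element, the latter poset is a subdivision of the suspension of the building of $V_i$.

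If $c=m$, then $Y^E$ is homeomorphic to the join of the factors with their least elements removed. If $c=m-1$, we use that the proper part of a product of two bounded posets is the suspension of the join of their proper parts. See \cite{W} for these homeomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We use induction on $\dim V$, over all fields, and then on $\epsilon$. If $m=0$ then $S(V)$ is a $p'$-group, so assume $m\geq1$. Let $Z$ be the group of scalars in $S(V)$ of order dividing $p$. It is central in $\Gamma$, and is non-trivial only in the linear case with $e=1$.

We first show that $C_\Gamma(x)$ is CM of rank $m+\epsilon$ for every $x\in\Gamma\setminus Z$ of order $p$. If $x\notin S(V)$, this follows from $C_\Gamma(x)=S(V^x)\times\gen x$. Let $x\in S(V)$. If $\epsilon=1$, then \eqref{eq:decomp} shows that $x$ is conjugate by an isometry to an element commuting with $\phi$. The centraliser of $x$ contains isometries of every possible determinant in the linear and hermitian cases, so the conjugation can be done in $S(V)$. Now Lemma \ref{lm:product} applies to $C_\Gamma(x)$, with the space $V_0$ over $\KK$ and the spaces $V_i$ over $\KK_e$.

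Hence $\Ap(\Gamma)_{>E}$ is as required whenever $E\nleq Z$. If $Z\neq1$ then $\Ap(\Gamma)$ is contractible. It remains to show that
\[\A=\Ap(\Gamma)_{>Z}\quad\text{is $(k-2)$-connected, where }k=m+\epsilon-\rk Z.\]
This is clear for $k\leq1$, so let $k\geq2$.

The group $S(V)$ is transitive on apartments. So if $\epsilon=1$, each apartment is fixed pointwise by a conjugate of $Z\gen\phi$, and $Y^+$ is $(c-1)$-connected. The stabiliser of a non-empty $\sigma\in Y$ is an extension of an $r$-group by a Levi subgroup. Lemma \ref{lm:product} applies to the Levi subgroup, and the numbers $m(V_i)$ of its blocks add up to $m$, because the subspaces in $\sigma$ have dimension divisible by $e$. By Lemma \ref{lm:extension}, $\A_\sigma$ is $(k-2)$-connected.

Lemmas \ref{lm:relation}(1) and \ref{lm:YE} now finish the proof if $k=c+\epsilon$. The only other case is the linear one with $e\geq2$ and $N:=\dim V=em$. Here $S(V)=\SL(V)$, $Z=1$ and $c=m-1$. If $m=1$ then $\epsilon=1$, and $\A$ is connected by Theorem \ref{thm:embedded}. Assume $m\geq2$.

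For an ordered basis $b=(v_1,\dots,v_N)$ and $1\leq i<m$, put
\[W_i=\gen{v_1,\dots,v_{ei}},\qquad W_i'=\gen{v_1,\dots,v_{ei-1},v_{ei+1}}.\]
Since $e\geq2$, the join of the pairs $\{W_i,W_i'\}$ is an $(m-2)$-sphere $o(b)$ in $Y$. We call it an \emph{octahedron}, and use the same symbol for its fundamental cycle.

Fix a full flag $c_0$ and let $J=\{e,2e,\dots,N-e\}$. For a critical facet $\tau$, the chamber $c_\tau$ and the projection of $c_0$ to its $J$-residue span an octahedron $o_\tau$. All its other facets precede $\tau$, and it lies in every apartment containing $c_0$ and $\tau$. By Theorem \ref{thm:shelling}, the $o_\tau$ generate $Y$ and form a basis of $\widetilde H_{m-2}(Y)$. Those lying in an apartment $\Sigma\ni c_0$ form a basis of $\widetilde H_{m-2}(\Sigma_J)$.

The subspace $C=\gen{v_{N-e}+v_{N-e+1},v_{N-e+2},\dots,v_N}$ is a complement to both $W_{m-1}$ and $W'_{m-1}$. Let $D_0$ be the full subcomplex on $C$ and the subspaces $X$ and $X\oplus C$, for $X\in\{W_i,W_i':i<m-1\}$. It is contractible, via $X\leq X+C\geq C$. Adding the vertex $W_{m-1}$, respectively $W'_{m-1}$, gives full subcomplexes $D$ and $D'$ with
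\begin{equation}\label{eq:octa}
o(b)\subseteq D\cup D',\qquad D\cap D'=D_0.
\end{equation}
The copy of $\SL(C)$ acting trivially on $W_{m-1}$ fixes $D$ pointwise, and similarly for $D'$.

\smallskip\noindent\textbf{Case 1:} $\epsilon=0$. As $p$ divides $|\SL(C)|$, both $D$ and $D'$ are null-homotopic in $Y^+$. By \eqref{eq:octa}, so is $o(b)$. Thus $Y^+$ is $(m-2)$-connected, and Lemma \ref{lm:relation}(1) applies.

\smallskip\noindent\textbf{Case 2:} $\epsilon=1$ and $m=2$. We know that $\A$ is connected, and it is covered by the simply connected subcomplexes $\A_W$, for $W\in Y$. Choose a base point in each. For $E\in\A_W\cap\A_{W'}$, let $[W,W']_E$ be the class of a path between the base points which runs to $E$ inside $\A_W$ and continues inside $\A_{W'}$. Every loop is a product of such classes, and $[W,W']_E[W',W'']_E=[W,W'']_E$.

If $V=W\oplus W'$, then $\A_W\cap\A_{W'}$ is connected by Lemma \ref{lm:product}, so $[W,W']_E=[W,W']$ does not depend on $E$. If $E\cap\SL(V)\neq1$, distinct vertices of $Y^E$ are complementary. Otherwise any two have a common complement in $Y^E$. So every loop comes from a closed walk in the graph of complementary subspaces.

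Three pairwise complementary subspaces are fixed by a diagonal copy of $\SL_e(\KK)$, hence by an element of order $p$. So triangles in this graph give trivial loops. Since $|\KK|\geq4$, any four vertices have a common complement. Hence every walk of length three can be replaced by one of length two, and $\A$ is simply connected.

\smallskip\noindent\textbf{Case 3:} $\epsilon=1$ and $m\geq3$. By Lemma \ref{lm:relation}(1), $\A$ is $(m-2)$-connected. By Lemma \ref{lm:relation}(2), it suffices to show that $M=M_{m-2}\to\widetilde H_{m-2}(Y)$ is injective. Note that $\Gamma$ acts on $M$. Fix a $\phi$-invariant volume form, and consider only bases $b$ of volume $1$. Let $E_b$ be the conjugate of $\gen\phi$ fixing the vectors of $b$. Let $T\leq\SL(V)$ be the diagonal subgroup for $b$, a $p'$-group, and let $\Sigma_b\subseteq Y$ be the complex of coordinate subspaces.

\emph{Step 1. If $z$ is a cycle in $\Sigma_b$, then $T$ fixes $[z]_{E_b}$.} The octahedra of the signed permutations of $b$ span the cycles of $\Sigma_b$, so we may take $z=o(b)$. By \eqref{eq:octa}, $z=\zeta-\zeta'$ with $\zeta$ and $\zeta'$ cycles in $D$ and $D'$. Put $T_1=\{t\in T:t_{N-e}=t_{N-e+1}\}$. The group $P=\SL(C)T_1E_b$ fixes $D$ pointwise, and $\Ap(P)$ is connected by Lemma \ref{lm:product}. So $[\zeta]_E$ is the same for all $E\in\Ap(P)$, and is fixed by $T_1$. The same holds for $\zeta'$, so $T_1$ fixes $[z]_{E_b}$. Applying this to the dual space and the reversed dual basis, we see that $T_2=\{t\in T:t_e=t_{e+1}\}$ also fixes $[z]_{E_b}$. As $m\geq3$, we have $T=T_1T_2$.

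\emph{Step 2. The class $[z]:=[z]_{E_b}$ is the same for all $b$ such that $z$ lies in $\Sigma_b$.} The pointwise stabiliser in $\SL(V)$ of the support of $z$ is generated by $T$ and the elementary transvections with off-diagonal entry $1$ that it contains. These transvections centralise $E_b$, so the stabiliser fixes $[z]_{E_b}$. It is transitive on the apartments containing the support. Two bases of one apartment differ by $T$ and a signed permutation, so the claim follows.

\emph{Step 3. The classes $[o(b)]$ generate $M$.} The group $M$ is generated by the classes $[z]_E$ with $|E|=p$. If $E\nleq\SL(V)$, then $E=E_b$ for some $b$ by the Lang--Steinberg theorem. In this case the cycles of $Y^E$ are spanned by octahedra of $E$-fixed bases. Let $E\leq\SL(V)$. By the proof of Lemma \ref{lm:YE}, the homology of $Y^E$ is spanned by cycles $z$ whose vertices are sums of coordinate subspaces, for some $\KK$-basis of $V_0$ and some $\KK_e$-bases of the $V_i$. There is a Galois automorphism $\phi'$ centralising $E$ and fixing these bases. The norm $\KK_e\to\KK$ is onto, so after rescaling one basis vector we have $\phi'\in\Gamma$. Then $[z]_E=[z]_{E\gen{\phi'}}=[z]_{\gen{\phi'}}$, and we are in the previous case.

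\emph{Step 4. The classes $[o_\tau]$ generate $M$.} Given $b$, project $c_0$ to the $J$-residue of the flag of $b$. Let $W_i''$ be the $ei$-dimensional member of the projection, so $W_i\cap W_i'\subset W_i''\subset W_i+W_i'$. Rescale the vectors $v_{ei+1}$ so that $E_b$ fixes each $W_i''$, and rescale $v_1$ to restore the volume. Expanding
\[W_i-W_i'=(W_i-W_i'')-(W_i'-W_i'')\]
writes $[o(b)]$ as a signed sum of classes $[o']$, where $o'$ is an octahedron of an $E_b$-fixed basis and contains all $W_i''$. In the residue, $o'$ is spanned by the projection of $c_0$ and an opposite chamber. By convexity, $o'$ lies in any apartment $\Sigma$ containing $c_0$ and that chamber. So $o'$ is a linear combination of the $o_\tau$ in $\Sigma$, and by Step 2 the same relation holds in $M$.

Since the $o_\tau$ form a basis of $\widetilde H_{m-2}(Y)$, Step 4 proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
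By Theorem \ref{thm:split}, we may assume that $H$ is classical and $p\nmid q-1$. If $H$ is not quasisimple, it is $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$ or $B_2(2)$, and $\Ap(G)$ is empty or a point. Otherwise let $\overline H=H/Z(H)$ and let $V$ be the natural module, taken symplectic for type $B$ in characteristic $2$.

The group $Z(H)$ is a $p'$-group, and $\Phi_{\overline H}$ contains a Sylow $p$-subgroup of $\Out(\overline H)$ \cite[Theorem 2.5.12]{GLS}. So $G/H$ is CM of some rank $\epsilon\leq1$, and each of its subgroups of order $p$ has preimage isomorphic to $\overline H\gen\phi$ in $G/Z(H)$. In the orthogonal case, replacing $S(V)$ by $\Omega(V)$ does not change the posets in Theorem \ref{thm:classical}. Factoring out scalars with Lemma \ref{lm:extension}(2), we find that $\overline H$ is CM of rank $m$ and, if $\epsilon=1$, that $\overline H\gen\phi$ is CM of rank $m+1$. By Lemma \ref{lm:extension}, $G/Z(H)$ and $G$ are CM of rank $m+\epsilon$. Finally $m\leq n$.
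\end{proof}

We close with two examples on the hypotheses of Theorem \ref{thm:main}.

\begin{example}\label{ex:PGL}
Let $G=\PGL_{p^j}(q)$ with $p$ odd, $p\mid q-1$ and $p^j>3$. Let $E$ be the image of an irreducible extraspecial group of order $p^{1+2j}$ and exponent $p$. By Case 1 of Lemma \ref{lm:index}, $E$ is maximal in $\Ap(G)$ and $d(E)=0$, while $d(B)>0$ for all $B<E$. In Proposition \ref{prop:wedge}, $E$ is therefore attached along the building of $\GL_{2j}(p)$, and contributes spheres of dimension $2j-1$. Since $\dim\Ap(G)=p^j-2>2j-1$, the poset is not spherical.
\end{example}

\begin{example}\label{ex:limits}
Let $G={}^2G_2(q)$ with $q\geq27$, of Lie rank $1$. It has $n_3=|G|/168$ Sylow $2$-subgroups, elementary abelian of order $8$, and $n_2=|G|/(6(q+1))$ four-subgroups. Filtering by rank gives $\dim H_2(\A_2(G),\mathbb Q)\geq8n_3-2n_2>0$. So the theorem fails for $p=2$.

Now let $G=\PSU_N(q)$ with $N\geq5$ and $q\neq2,8$, and let $p\mid q+1$ be odd with $p\nmid N$. By A.~D\'iaz Ramos \cite{DR}, $\Ap(G)$ has non-zero homology in its top degree $N-2$. This exceeds the Lie rank $\lfloor N/2\rfloor$.
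\end{example}

\appendix
\section{Homotopy theorems}\label{sec:appendix}

\begin{theorem}[{Quillen's fibre theorem; see \cite[Appendix A]{P}}]\label{thm:fibre}
Let $f:X\to X'$ be a map of posets. If $f^{-1}(X'_{\leq y})*X'_{>y}$ is $k$-connected for all $y\in X'$, then $f$ is a $(k+1)$-equivalence. The same holds with the orders reversed.
\end{theorem}

\begin{lemma}\label{lm:cones}
Let $X$ be $k$-connected, and let $X_i$ be subcomplexes of dimension at most $k$. Attaching a cone along each $X_i$ gives, up to homotopy, the wedge of $X$ with the suspensions of the $X_i$.
\end{lemma}

\begin{proof}
Each inclusion $X_i\to X$ is null-homotopic, and homotopic attaching maps give homotopy equivalent spaces.
\end{proof}

\begin{theorem}[{\cite[Theorem 11.2]{Q}}]\label{thm:solvable}
If an elementary abelian $p$-group $B$ acts on a solvable $p'$-group $N$, then $N\rtimes B$ is CM of rank $\rk B$.
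\end{theorem}

The poset $\Ap(G)$ is disconnected exactly when $G$ has a strongly $p$-embedded subgroup \cite[Proposition 5.2]{Q}. We need two consequences of the list of such groups.

\begin{theorem}[{\cite[Theorem 7.6.1]{GLS}}]\label{thm:embedded}
If $3\mid q-1$ and $q\neq4$, then $\A_3(\PSL_3(q))$ is connected. If $p$ is odd, $q$ has order $e\geq2$ modulo $p$, and $\phi$ is a field automorphism of order $p$, then $\Ap(\SL_e(q)\gen\phi)$ is connected if and only if $(p,q)\neq(3,8)$.
\end{theorem}

\end{document}
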